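\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title[M\"obius partial tubes]{M\"obius partial tubes and hypersurfaces with umbilical foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chion and Tojeiro proved that a submanifold of a space form is locally a Ribaucour partial tube if it carries a spherical distribution that is invariant under the shape operators and has integrable orthogonal complement. We remove the integrability assumption. The resulting submanifolds, which we call M\"obius partial tubes, arise by parallel transport of a holonomy invariant fiber along a congruence of spheres. For hypersurfaces we also remove the invariance assumption and ask only that the leaves be umbilical. If the leaves have dimension at least three, and any codimension, then on an open dense subset the hypersurface is locally conformally ruled, a M\"obius partial tube, or a caustic of a sphere congruence. For two-dimensional leaves this holds in the spherical case and fails in general. We find sharp conditions for a spherical foliation of a hypersurface to be invariant, and show that invariance is automatic for spherical foliations of codimension one of compact Euclidean hypersurfaces of dimension at least three.
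\end{abstract}

\maketitle

\noindent\emph{2020 Mathematics Subject Classification:} 53B25, 53C12, 53A31.\vspace{1ex}

\noindent\emph{Key words and phrases:} {\small\em Ribaucour partial tube, sphere congruence, umbilical foliation, spherical foliation, caustic.}

\section{Introduction}

Hypersurfaces of a space form that are foliated by totally geodesic submanifolds of codimension one were classified by Dajczer, Rovenski and Tojeiro \cite{drt} in the Euclidean case with complete leaves, and locally by Dajczer and Tojeiro \cite{dt3}. Chion and Tojeiro \cite{ct} took up the same question for spherical foliations, whose leaves are umbilical with parallel mean curvature vector. Here we consider foliations of any codimension whose leaves are merely umbilical. This is the conformally invariant form of the question, and it contains the other two.

The main theorem of \cite{ct} (Theorem 8 and Corollary 10 there) concerns a submanifold of any codimension with a spherical distribution $D$ that is \emph{invariant}, that is, preserved by all shape operators. It says that if $D^\perp$ is integrable, then the submanifold is locally a Ribaucour partial tube. The analogous result for totally geodesic distributions and partial tubes is due to Tojeiro \cite{t4}. Integrability is essential in both, because the base of the tube is a leaf of $D^\perp$.

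Our first result dispenses with this assumption. We replace the base by a congruence of spheres, which has a natural connection, and take as fiber any submanifold of one of the spheres that is invariant under the holonomy algebra. The resulting \emph{M\"obius partial tubes} are, around every point, exactly the submanifolds with an invariant spherical distribution (Theorem \ref{thm:mpt}). It follows that the integrability assumed in \cite{ct} is automatic unless the leaves have infinitesimal M\"obius symmetries (Corollary \ref{cor:rib}). In general there is no base submanifold, even for compact hypersurfaces (Examples \ref{ex:tubes}). For compact submanifolds the description is global (Theorem \ref{thm:compact}).

For hypersurfaces we drop the other assumptions as well. A hypersurface with an umbilical distribution of rank $k\geq3$, or a spherical one of rank $k\geq2$, is locally, on an open dense subset, conformally ruled, a M\"obius partial tube, or a \emph{caustic} of a congruence of $k$-spheres (Theorem \ref{thm:hyp}). When $D^\perp$ is integrable we give a closed formula for the caustics (Theorem \ref{thm:explicit}). This yields a parametric classification for umbilical foliations of codimension one in dimension $n\geq4$ (Corollary \ref{cor:codim1}). The three classes do not suffice for $k=2$. For $n=3$ we show instead that the analytic non-invariant examples are parametrized by free Cauchy data (Theorem \ref{thm:ck}).

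The last section returns to spherical foliations. Corollary 17 of \cite{ct} asserts that a spherical distribution of rank $k>n/2$ on a hypersurface of dimension $n\geq 3$ is invariant, provided it is not totally geodesic on any open subset. This needs a further hypothesis: foliate $\R^n\setminus\{0\}$ by concentric spheres and roll it onto a cylinder. We determine the exceptions (Theorem \ref{thm:sph}). It follows that, for $k\geq2$, invariance holds in the larger range $k\geq n/2$ under a bound on the relative nullity (Corollary \ref{cor:inv}), and both bounds are sharp. On a compact Euclidean hypersurface of dimension $n\geq3$, a spherical foliation of codimension one is invariant with no further hypothesis (Theorem \ref{thm:global}). This is false in every higher codimension.

Two limitations should be stated. We do not classify umbilical, non-spherical foliations with two-dimensional leaves when $n\geq4$. Also, when $D^\perp$ is not integrable, the congruences in our descriptions are subject to differential conditions, so they are not free data.

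Several ideas come from earlier work. Tubes whose fibers are invariant under normal holonomy appear in \cite{cw} and \cite{bco}, and the use of $D^\perp$ as an Ehresmann connection in \cite{bhe}. The connection of a sphere congruence, and the link between its flatness and the Ribaucour transformation, are well known in M\"obius geometry; see \cite{hj}, \cite{bh} and \cite{bc}. Our caustics extend the hypersurfaces of type $D$ of \cite{dt3}, which were also constructed from surfaces with flat normal bundle.

\section{Sphere congruences}

This section collects the facts from M\"obius geometry that we use.

Throughout, $M^n$ is connected, $D$ is a smooth distribution of rank $k$ with $0<k<n$, and $q=n-k$. A subspace used as a subscript indicates orthogonal projection. The distribution $D$ is \emph{umbilical}, with mean curvature $Z\in\Gamma(D^\perp)$, if $(\nabla_TS)_{D^\perp}=\la T,S\ra Z$ for $T,S\in\Gamma(D)$. It is then integrable. It is \emph{spherical} if also $(\nabla_TZ)_{D^\perp}=0$ for $T\in D$. Given an isometric immersion of $M$ with second fundamental form $\alpha$, it is \emph{invariant} if $\alpha(D,D^\perp)=0$.

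We regard the conformal sphere $\Sf^m$ as the set of null lines $[F]$ of the Lorentz space $\Lo^{m+2}$. The null lines of a Lorentzian subspace $W$ form a \emph{round sphere} $S(W)$. The space form $\Q_c^m\subset\Sf^m$ is the section $\la F,w\ra=-1$ of the future light cone, for a fixed $w\neq0$ with $\la w,w\ra=-c$. The position vector $F$ of an isometric immersion $f\colon M^n\to\Q_c^m$ satisfies
\begin{equation}\label{eq:gauss}
d_XF_*Y=F_*\nabla_XY+\alpha(X,Y)+\la X,Y\ra(w-cF),
\end{equation}
where $d$ is the derivative in $\Lo^{m+2}$.

For $Z\in\Gamma(D^\perp)$ and $X\in D^\perp$ put $\hat X=F_*X+\la X,Z\ra F$, and let $V_Z=\{\hat X:X\in D^\perp\}$. The bundles $V_Z$ are precisely the subbundles $V$ of $M\times\Lo^{m+2}$ such that
\begin{equation}\label{eq:compl}
V\oplus\R F=F_*D^\perp\oplus\R F.
\end{equation}
This condition is unaffected by rescaling $F$.

\begin{lemma}\label{le:V}
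The distribution $D$ is umbilical with mean curvature $Z$ if and only if $d_TV_Z\perp F_*D$ for all $T\in D$. In this case $V=V_Z$ satisfies
\begin{equation}\label{eq:dV}
d_T\hat X\equiv\alpha(T,X)+\la\nabla_TZ,X\ra F\pmod V,\qquad T\in D,
\end{equation}
and the differential of $V$, as a map into the Grassmannian, has kernel
$$
\{T\in D:\alpha(T,D^\perp)=0,\ (\nabla_TZ)_{D^\perp}=0\}.
$$
In particular, $D$ is spherical and invariant if and only if some $V$ satisfying \eqref{eq:compl} is constant along $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss},
$$
d_T\hat X=F_*(\nabla_TX+\la X,Z\ra T)+\alpha(T,X)+(T\la X,Z\ra)F.
$$
The inner product with $F_*S$, $S\in\Gamma(D)$, is $\la X,\la T,S\ra Z-\nabla_TS\ra$. This gives the first assertion. If $D$ is umbilical, then $\nabla_TX+\la X,Z\ra T=(\nabla_TX)_{D^\perp}$, which gives \eqref{eq:dV}. Finally, $F\perp V$ and $\la d_Y\hat X,F\ra=-\la X,Y\ra$ for all $Y\in TM$. So the kernel lies in $D$, and it can be read off from \eqref{eq:dV}.
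\end{proof}

\begin{lemma}\label{le:three}
If a skew-symmetric endomorphism of a Lorentz space preserves each member of a set of at least three null lines, then it vanishes on their span.
\end{lemma}

\begin{proof}
Distinct null lines are not orthogonal, so the eigenvalues on any two of the lines have sum zero. With three or more lines, all of these eigenvalues vanish.
\end{proof}

A \emph{sphere congruence} over a manifold $P$ is a Lorentzian subbundle $W$ of $P\times\Lo^{m+2}$ such that $W^\perp$ has rank $\dim P$. For a section $\xi$ of $W$ write
$$
d_X\xi=\nabla^W_X\xi+Q_\xi X,\qquad \nabla^W_X\xi\in W,\quad Q_\xi X\in W^\perp.
$$
Then $Q$ is a tensor and $\nabla^W$ is a metric connection, whose parallel transport acts on the spheres $S(W_p)$ by M\"obius transformations. Since $d$ is flat, the curvature of $\nabla^W$ is
\begin{equation}\label{eq:ricci}
\la R^W(X,Y)\xi,\zeta\ra=\la Q_\xi Y,Q_\zeta X\ra-\la Q_\xi X,Q_\zeta Y\ra.
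\end{equation}

We next express the Ribaucour transformation of \cite{dt2} in these terms. For $c=0$, choose a null vector $o$ with $\la o,w\ra=-1$, and identify $\R^m=\{o,w\}^\perp$ with $\Q_0^m$ by $\psi(x)=o+x+\frac12|x|^2w$. Let $f_1\colon P\to\R^m$ be an isometric immersion, with second fundamental form $\alpha_1$ and shape operators $A_\beta$, and let $\varphi\in C^\infty(P)$ be nowhere zero. For a normal vector $\beta$ set
$$
\mathcal F_\beta=f_{1*}\grad\varphi+\beta,\qquad
\mathcal R_{\varphi,\beta}f_1=f_1-2\varphi\frac{\mathcal F_\beta}{|\mathcal F_\beta|^2}\in\R^m\cup\{\infty\}.
$$
For a normal field $\beta$, one writes $(\varphi,\beta)\in\mathcal D(f_1)$ if
$$
\epsilon_\beta(X):=\alpha_1(X,\grad\varphi)+\nabla^\perp_X\beta
$$
vanishes for all $X$. The \emph{Ribaucour partial tubes} of \cite{ct} are the immersions
$$
(y,p)\mapsto\mathcal R_{\varphi,\beta+\xi_y}f_1(p),
$$
where $(\varphi,\beta)\in\mathcal D(f_1)$ and $y\mapsto\xi_y$ is an immersion into the space of parallel normal fields of $f_1$.

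\begin{lemma}\label{le:rib}
Let $G=\varphi^{-1}\psi\circ f_1$. Then $W=(G_*TP)^\perp$ is a sphere congruence with $G$ as a parallel section. The null vectors of $W$ whose inner product with $G$ is $1$ are
$$
K_\beta=\psi_*\mathcal F_\beta-\varphi w-\tfrac12|\mathcal F_\beta|^2G,\qquad\beta\in N_{f_1}P,
$$
and the following hold:
\begin{enumerate}[(i)]
\item $[K_\beta]=\mathcal R_{\varphi,\beta}f_1$ and $2\la K_\beta,K_{\beta'}\ra=-|\beta-\beta'|^2$.
\item $\nabla^W_XK_\beta=0$ if and only if $\epsilon_\beta(X)=0$.
\item $Q_{K_\beta}=G_*E_\beta$, where $E_\beta=\varphi(\Hess\varphi-A_\beta)-\frac12|\mathcal F_\beta|^2I$.
\end{enumerate}
Conversely, a sphere congruence is of this form if it has a parallel null section $G$ such that $[G]$ is an immersion into $\R^m$.
\end{lemma}

\begin{proof}
Along $f_1$ we have $\psi_*v=v+\la v,f_1\ra w$ and $\varphi G_*X=\psi_*f_{1*}X-X(\varphi)G$. Hence $W$ is spanned by $G$, $\psi_*N_{f_1}P$ and $\psi_*\mathcal F_0-\varphi w$. The form of $K_\beta$ and (i) follow. Since $d_X\mathcal F_\beta=f_{1*}(\Hess\varphi-A_\beta)X+\epsilon_\beta(X)$, differentiation gives
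$$
d_XK_\beta\equiv G_*E_\beta X+\psi_*\epsilon_\beta(X)\pmod G.
$$
This proves (iii). It also proves (ii), because $\nabla^W_XK_\beta$ is orthogonal to $K_\beta$ while $G$ is not. For the converse, $G_*TP\subset W^\perp$ and the ranks agree.
\end{proof}

\section{M\"obius partial tubes}

We now define the submanifolds that replace Ribaucour partial tubes.

Let $W$ be a sphere congruence over $P^q$, let $l=m-q$, and let $\mathfrak h$ be a Lie subalgebra of $\mathfrak{so}(\Lo^{l+2})$. An \emph{$\mathfrak h$-frame} is a vector bundle isometry $\Psi\colon P\times\Lo^{l+2}\to W$ whose connection form $\omega=\Psi^{-1}\nabla^W\Psi$ has values in $\mathfrak h$. Such frames exist locally whenever $\mathfrak h$ contains the holonomy algebra.

An immersion $f_0=[F_0]\colon M_0^k\to\Sf^l$ is \emph{$\mathfrak h$-invariant} if the conformal vector fields given by $\mathfrak h$ are tangent to it. This means that for each $a\in\mathfrak h$ there is a vector field $a^*$ on $M_0$ with $aF_0\equiv F_{0*}a^*\pmod{F_0}$. Given such data, define $f\colon M_0\times P\to\Sf^m$ by
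\begin{equation}\label{eq:mpt}
f(y,p)=[\Psi_pF_0(y)].
\end{equation}
If $f$ is an immersion, we call it the \emph{M\"obius partial tube} over $W$ with fiber $f_0$.

\begin{proposition}\label{prop:mpt}
Let $F=\Psi F_0$. The map \eqref{eq:mpt} is an immersion exactly where $Q_F\colon T_pP\to W_p^\perp$ is invertible. If it is an immersion into $\Q_c^m$, then $D=TM_0$ is spherical and invariant, and
$$
D^\perp=\{X-\omega(X)^*:X\in TP\}.
$$
\end{proposition}

\begin{proof}
For $T\in TM_0$ and $X\in TP$ we have $F_*T=\Psi F_{0*}T\in W$ and $F_*X=\Psi\omega(X)F_0+Q_FX$. Hence
$$
F_*(X-\omega(X)^*)\equiv Q_FX\pmod F.
$$
This gives the regularity criterion and the description of $D^\perp$. It also shows that $V=W^\perp$ satisfies \eqref{eq:compl}. Since $V$ is constant along $D$, Lemma \ref{le:V} applies.
\end{proof}

\begin{examples}\label{ex:tubes}
(1) Let $(\varphi,\beta)\in\mathcal D(f_1)$ and let $W$ be as in Lemma \ref{le:rib}. By part (ii) of that lemma, $K_{\beta+\xi}$ is parallel along a curve if and only if $\xi$ is parallel in the normal connection. Thus $\mathcal R_{\varphi,\beta+\xi}f_1$ is a M\"obius partial tube, at regular points, when $\xi$ runs over the parallel translates of a submanifold of a normal space that is invariant under the normal holonomy group. Ribaucour partial tubes are the case in which that submanifold is fixed pointwise.\vspace{1ex}

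\noindent(2) Let $j>r\geq2$, and let $\Sigma$ be a hypersurface of the cone of positive definite symmetric $r\times r$ matrices. Then
$$
M=\{x\in\R^{j\times r}:x^tx\in\Sigma\}
$$
is a Euclidean hypersurface, compact if $\Sigma$ is. Let $P$ be the Grassmannian of $r$-planes in $\R^j$, and put $W_p=\operatorname{span}\{o,w\}\oplus\operatorname{Hom}(\R^r,p)$. This is a sphere congruence, since $\dim P=r(j-r)$. Local orthonormal frames of the tautological bundle give $\mathfrak{so}(r)$-frames, with $\mathfrak{so}(r)$ acting by left multiplication. So $M$ is locally a M\"obius partial tube with fiber $\{x\in\R^{r\times r}:x^tx\in\Sigma\}$.

The curvature of the tautological bundle spans $\mathfrak{so}(r)$ at each point. Hence the only local parallel sections of $W$ are the constant vectors in $\operatorname{span}\{o,w\}$. Since $D$ determines $W$, no open subset of this foliated hypersurface is of type (1).
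\end{examples}

\section{A characterization of M\"obius partial tubes}

The converse of Proposition \ref{prop:mpt} holds with no assumption on $D^\perp$.

\begin{theorem}\label{thm:mpt}
Let $f\colon M^n\to\Q_c^m$ be an isometric immersion. A distribution $D$ on $M^n$ is spherical and invariant if and only if every $x\in M^n$ has a neighborhood $M_0\times P$ on which $D=TM_0$ and $f$ is a M\"obius partial tube. One can take as fiber the restriction of $f$ to a neighborhood of $x$ in its leaf.
\end{theorem}

\begin{proof}
Assume that $D$ is spherical and invariant. Near $x$, choose a submersion $\pi$ onto an open subset of $\R^q$, with $\pi(x)=0$ and with connected fibers tangent to $D$. By Lemma \ref{le:V}, the bundle $V=V_Z$ descends to the base, where $W=V^\perp$ is a sphere congruence. We have $F\in W$, and
\begin{equation}\label{eq:horizontal}
(F_*X)_W\in\R F\qquad\text{for all }X\in D^\perp.
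\end{equation}
Thus the line $[F]$ is $\nabla^W$-parallel along every curve tangent to $D^\perp$.

Choose a ball $P$ centered at $0$ and a neighborhood $M_0$ of $x$ in $\pi^{-1}(0)$, so small that each ray $t\mapsto tp$, $0\leq t\leq1$, $p\in P$, has a lift tangent to $D^\perp$ starting at any $y\in M_0$. Let $\chi(y,p)$ be the endpoint of the lift. Then $\chi$ is smooth, $\chi(y,0)=y$ and $\pi(\chi(y,p))=p$. After shrinking, $\chi$ identifies $M_0\times P$ with a neighborhood of $x$.

Let $\Psi_p\colon W_0\to W_p$ be parallel transport along the ray, and let $F_0=F|_{M_0}$. By \eqref{eq:horizontal}, $f(y,p)=[\Psi_pF_0(y)]$. The elements of $\mathfrak{so}(W_0)$ whose conformal vector fields are tangent to $f_0=[F_0]$ form a Lie subalgebra $\mathfrak h$. It remains to show that $\omega$ has values in $\mathfrak h$.

Fix $X\in T_pP$. For each $y\in M_0$ there is $T\in T_yM_0$ such that $X-T\in D^\perp(y,p)$. Condition \eqref{eq:horizontal} holds for any rescaling of $F$, in particular for $\Psi F_0$. It gives $\omega(X)F_0(y)-F_{0*}T\in\R F_0(y)$. Since $y$ is arbitrary, $\omega(X)\in\mathfrak h$.
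\end{proof}

Case (i) of the next result is the local form of the theorem of Chion and Tojeiro.

\begin{corollary}\label{cor:rib}
Let $f\colon M^n\to\R^m$ carry an invariant spherical distribution $D$, and let $x\in M^n$. Suppose that either
\begin{enumerate}[(i)]
\item $D^\perp$ is integrable, or
\item every infinitesimal M\"obius transformation of $\R^m$ that is tangent to the leaf near $x$ vanishes on the leaf near $x$.
\end{enumerate}
Then $f$ is a Ribaucour partial tube around $x$, with fibers tangent to $D$.
\end{corollary}

\begin{proof}
We keep the preceding notation, with $f_0$ injective. In case (i) each slice $\{y\}\times P$ lies in a leaf of $D^\perp$, so $\omega(X)^*=0$. In case (ii), the elements of $\mathfrak h$ vanish on a common neighborhood of $x$ in $M_0$, because $\mathfrak h$ is finite dimensional. So again $\omega(X)^*=0$ after shrinking $M_0$. By Lemma \ref{le:three}, $\omega(X)F_0=0$, that is, all sections $\Psi F_0(y)$ are parallel.

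Fix $\bar y\neq x$ and apply Lemma \ref{le:rib} to $G=\Psi F_0(\bar y)$. For $y\neq\bar y$ we get
$$
\Psi F_0(y)=\la F_0(y),F_0(\bar y)\ra K_{\beta_y},\qquad(\varphi,\beta_y)\in\mathcal D(f_1).
$$
The normal fields $\xi_y=\beta_y-\beta_x$ are parallel, and $f(y,\cdot)=\mathcal R_{\varphi,\beta_x+\xi_y}f_1$.
\end{proof}

For compact submanifolds the description is global.

\begin{theorem}\label{thm:compact}
Let $f\colon M^n\to\Q_c^m$ be a compact submanifold with an invariant spherical distribution $D$.
\begin{enumerate}[(i)]
\item The leaves are the fibers of a fiber bundle $\pi\colon M\to P$, and there is a sphere congruence $W$ over $P$ with $f(\pi^{-1}(p))\subset S(W_p)$. If $\Theta$ is the parallel transport of $W$ along a curve, then $\Theta\circ f=f\circ\tau$ for a diffeomorphism $\tau$ between the leaves over its endpoints.
\item Unless all leaves are mapped onto round spheres, the holonomy group of $W$ is relatively compact, and $D$ is totally geodesic for a metric conformal to that of $M$.
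\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{le:V}, the map $V$ has constant rank and kernel $D$. The leaves are the components of its level sets, so they are compact. They have trivial holonomy, because $V$ is injective on small transversals. By Reeb's local stability theorem they are the fibers of a fiber bundle. Since $M$ is compact, every curve in $P$ lifts to curves tangent to $D^\perp$. These lifts define $\tau$, and \eqref{eq:horizontal} gives (i).

Let $F_0$ be the restriction of $F$ to a leaf $M_0$, with induced metric $g_0$ and volume density $dv$. If $k\geq2$, let $\phi$ be the norm of the traceless second fundamental form of $M_0$ in $\Q_c^m$. If $k=1$, let $\phi^2$ be the norm of the normal derivative of its curvature vector, with $\phi\geq 0$. It is classical that $\phi^2g_0$ is M\"obius invariant (see \cite{wa} and \cite{fi}). If $\phi\equiv0$, then $M_0$ is mapped onto a round sphere, and by (i) so is every leaf. Otherwise
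$$
h=\int_{M_0}\phi^{k+1}F_0\,dv
$$
is timelike, being an integral of future null vectors that are not all proportional.

If $\Theta$ is in the holonomy group, then $\Theta F_0=\sigma\,F_0\circ\tau$ for a positive function $\sigma$. Hence $dv=\sigma^k\tau^*dv$ and $\phi\circ\tau=\sigma\phi$, and a change of variables gives $\Theta h=h$. So the holonomy group is relatively compact, and $h$ extends to a parallel section of $W$.

Put $F'=-F/\la F,h\ra$. As $dh$ has values in $V$, we have $F'_*TM\perp h$. Then \eqref{eq:compl} gives $F'_*D^\perp=V$. Since $F'$ maps each leaf into a fixed subspace $V_p^\perp$, the leaves are totally geodesic for the metric induced by $F'$.
\end{proof}

We end this section with a pointwise condition under which umbilicity alone suffices. If $D$ is umbilical, compute $\la R(T,S)U,X\ra$ from the Gauss equation of $f$ and from the Codazzi equation of the leaves in $M$. For $T,S,U\in D$ and $X\in D^\perp$ this gives
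\begin{multline}\label{eq:GC}
\la\alpha(S,U),\alpha(T,X)\ra-\la\alpha(T,U),\alpha(S,X)\ra\\
=\la S,U\ra\la\nabla_TZ,X\ra-\la T,U\ra\la\nabla_SZ,X\ra.
\end{multline}
Let $\nu_r$ be the conformal $r$-nullity of $\alpha|_{D\times D}$ in the sense of \cite{dcd}. This is the largest dimension of
$$
\{S\in D:\alpha(S,U)-\la S,U\ra\eta\perp L\text{ for all }U\in D\},
$$
as $\eta$ ranges over normal vectors and $L$ over $r$-dimensional normal subspaces. Conditions of the following kind were used for warped products in \cite{dv}.

\begin{corollary}\label{cor:nullity}
Let $f\colon M^n\to\Q_c^m$ carry an umbilical distribution $D$ of rank $k\geq m-n+2$. If $\nu_r<k-r$ everywhere for $1\leq r\leq m-n$, then $D$ is spherical and invariant. Hence $f$ is locally a M\"obius partial tube.
\end{corollary}

\begin{proof}
Fix $X\in D^\perp$. Let $\Delta$ and $L$ be the kernel and the image of $T\in D\mapsto\alpha(T,X)$, and let $r=\dim L$. Since $\dim\Delta=k-r\geq2$, taking $T,S\in\Delta$ in \eqref{eq:GC} shows that $\la\nabla_TZ,X\ra=0$ on $\Delta$. Thus $\la\nabla_TZ,X\ra=\la\alpha(T,X),\eta\ra$ on $D$ for some $\eta\in L$. Now \eqref{eq:GC} gives $\alpha(S,U)-\la S,U\ra\eta\perp L$ for $S\in\Delta$ and $U\in D$. The hypothesis forces $r=0$.
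\end{proof}

\section{Hypersurfaces of space forms carrying an umbilical foliation}

In this section and the next, $f\colon M^n\to\Q_c^{n+1}$ is a hypersurface with local unit normal $N$ and shape operator $A$. We call $f$ \emph{conformally ruled} by $D$ if it maps the leaves of $D$ onto open subsets of round spheres. Such leaves are umbilical in $M$. Besides these hypersurfaces and M\"obius partial tubes, we need one more class.

\subsection{Caustics}

Let $W$ be a congruence of $k$-spheres of $\Sf^{n+1}$, $k\geq2$, over $P^{q+1}$. A nowhere vanishing vector field $Y$ on $P$ is \emph{principal} if there are a splitting $TP=\R Y\oplus\mathcal H$, an orthogonal splitting $W^\perp=\R s\oplus V$ with $|s|=1$, and a section $\eta$ of $W$ with $\la\eta,\eta\ra>0$, such that
\begin{equation}\label{eq:principal}
Q_\xi Y=-\la\xi,\eta\ra s\quad\text{and}\quad Q_\xi\mathcal H\subset V\qquad\text{for all }\xi\in W.
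\end{equation}
Equivalently, with $\mathcal H$ the kernel of $X\mapsto(d_Xs)_W$,
\begin{equation}\label{eq:principal2}
d_YV\subset W^\perp,\qquad(d_Ys)_W=\eta,\qquad(d_Xs)_W\in\R\eta\quad\text{for all }X\in TP.
\end{equation}
The \emph{caustic} of $(W,Y)$ is the map $(p,[F])\mapsto[F]$ on the $n$-manifold
$$
M_Y=\{(p,[F]):[F]\in S(W_p\cap\eta^\perp)\}.
$$
Let $\pi\colon M_Y\to P$ be the projection and $D=\pi_*^{-1}(\R Y)$. Geometrically, a leaf of $D$ is the envelope of the spheres $S(W_p)$ along an integral curve of $Y$.

\begin{proposition}\label{prop:caustic}
The caustic is regular at $(p,[F])$ if and only if $\ker Q_F=\R Y$ and $\la\nabla^W_Y\eta,F\ra\neq0$. On the set of regular points $D$ is umbilical.
\end{proposition}

\begin{proof}
A tangent vector to the sphere bundle $S(W)$ is annihilated by the differential of $(p,[F])\mapsto[F]$ exactly when it is the horizontal lift of some $X\in\ker Q_F$. That lift is tangent to $M_Y$ exactly when $\la\nabla^W_X\eta,F\ra=0$. Since $Q_FY=0$, the first assertion follows.

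By \eqref{eq:principal2}, $\la F_*X,s\ra=-\la F,d_Xs\ra=0$ for all $X\in TM_Y$. So at regular points $F_*TM_Y\oplus\R F=\{F,s\}^\perp$, which contains $V$. For $T\in D$ we have $d_TV\subset W^\perp\perp F$, hence $F_*D\perp V$. Thus $V$ satisfies \eqref{eq:compl}, and $d_TV\subset\R s\oplus V\perp F_*D$. By Lemma \ref{le:V}, $D$ is umbilical.
\end{proof}

\subsection{The classification}

For an umbilical $D$ and $T\in D$ write
$$
A_DT=(AT)_D,\qquad BT=(AT)_{D^\perp},\qquad CT=(\nabla_TZ)_{D^\perp}.
$$
We work under the following assumption:
\begin{itemize}
\item[$(*)$] Either $k\geq3$, or $k=2$ and $D$ is spherical, or $k=2$ and $D$ contains a principal direction of $f$ at each point.
\end{itemize}
The next lemma is a conformal counterpart of the algebraic lemma of \cite{drt}.

\begin{lemma}\label{le:alg}
Under $(*)$, at each point $C=\lambda B$ for some $\lambda\in\R$. If $B\neq0$, then either $A_D=\lambda I$, or $B$ has rank one and $\ker B=\ker(A_D-\lambda I)$.
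\end{lemma}

\begin{proof}
For $X\in D^\perp$ put $b=B^tX$ and $b'=C^tX$. Then \eqref{eq:GC} reads
\begin{equation}\label{eq:wedge}
b\wedge A_DU=b'\wedge U\qquad\text{for all }U\in D.
\end{equation}
We claim that $b'\in\R b$. This is clear if $b=0$ or if $D$ is spherical. If $k\geq3$, it follows from $b\wedge b'\wedge U=0$ for all $U$. In the remaining case $b$ is orthogonal to the principal direction in $D$, so it is an eigenvector of $A_D$, and we take $U=b$.

By the claim, $C^t$ is the composition of $B^t$ with a linear map on $\operatorname{Im}B^t$ for which every nonzero vector is an eigenvector. Hence $C=\lambda B$. Now \eqref{eq:wedge} gives $\operatorname{Im}(A_D-\lambda I)\subset\R b$ for every nonzero $b\in\operatorname{Im}B^t$. If $B\neq0$ and $A_D\neq\lambda I$, the two images are therefore the same line.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $f\colon M^n\to\Q_c^{n+1}$ carry an umbilical distribution $D$ satisfying $(*)$. Then each point of an open dense subset of $M^n$ has a neighborhood on which $f$, together with $D$, is one of the following:
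\begin{enumerate}[(a)]
\item a conformally ruled hypersurface;
\item a M\"obius partial tube;
\item a caustic of a congruence of $k$-spheres.
\end{enumerate}
Conversely, in each of these cases $D$ is umbilical.
\end{theorem}

\begin{proof}
The converse has been proved. Consider the closed sets $\{A_D\in\R I\}$ and $\{B=0\}$. On the interior of the first, the leaves are umbilical in $\Q_c^{n+1}$, so (a) holds. On the interior of the second, $C=0$ by Lemma \ref{le:alg}, so (b) holds by Theorem \ref{thm:mpt}. The two interiors and the complement of the two sets form an open dense subset. It remains to prove (c) on that complement.

There $\lambda$ is smooth, and $\Delta=\ker B=\ker(A_D-\lambda I)$ has rank $k-1$. Put $s=N+\lambda F$ and $V=V_Z$. By Lemma \ref{le:V},
$$
d_T\hat X\equiv\la BT,X\ra s\pmod V,\qquad T\in D,
$$
and $\Delta$ is the kernel of the differential of $V$. So $\Delta$ is integrable, and $V$ descends to a local leaf space $\pi\colon M\to P^{q+1}$ of $\Delta$. Since $D$ is integrable and contains $\Delta$, locally $D=\pi_*^{-1}(\R Y)$ for a vector field $Y$ on $P$. Then $V+d_YV=V\oplus\R s$ descends to $P$, and hence so does $s$. Thus $W=(V\oplus\R s)^\perp$ is a congruence of $k$-spheres over $P$, with $d_YV\subset W^\perp$. It contains $F$ and $F_*D$.

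We have $ds=-F_*(A-\lambda I)+d\lambda\,F$. If $T\in D$ and $\pi_*T=Y$, then
$$
\eta:=(d_Ys)_W\equiv-F_*(A_D-\lambda I)T\pmod F,
$$
so $\la\eta,\eta\ra>0$. Moreover,
$$
\la(d_Xs)_W,F(x)\ra=0\qquad\text{for all }X\in T_pP\text{ and }x\in\pi^{-1}(p).
$$
For $X=Y$, this says that $f$ maps $\pi^{-1}(p)$ into $S(W_p\cap\eta^\perp)$. Both have dimension $k-1\geq1$, so the image is open and the vectors $F(x)$ span $W_p\cap\eta^\perp$. For arbitrary $X$ it now follows that $(d_Xs)_W\in\R\eta$. Hence \eqref{eq:principal2} holds, and $(\pi,f)$ is a local diffeomorphism into $M_Y$ that identifies $f$ with the caustic.
\end{proof}

\subsection{An explicit parametrization}

Caustics with integrable $D^\perp$ can be written down in closed form.

\begin{theorem}\label{thm:explicit}
Let $f_1\colon P^{q+1}\to\R^{n+1}$ be an isometric immersion of codimension $k\geq2$, and let $\varphi\in C^\infty(P)$ be nowhere zero. Let $Y$ be a unit vector field that is an eigenvector of $\Hess\varphi$ and of all shape operators of $f_1$. Put $\kappa=\alpha_1(Y,Y)$ and assume that
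$$
\rho^2:=2\varphi\Hess\varphi(Y,Y)-|\grad\varphi|^2+\varphi^2|\kappa|^2>0.
$$
Then the map defined on the unit normal bundle of $f_1$ by
\begin{equation}\label{eq:explicit}
f(p,u)=f_1-2\varphi\,\frac{f_{1*}\grad\varphi-\varphi\kappa+\rho u}{|f_{1*}\grad\varphi-\varphi\kappa+\rho u|^2}
\end{equation}
is a caustic, whose leaves lie over the integral curves of $Y$.

Conversely, any caustic in $\R^{n+1}$ with integrable $D^\perp$ is given in this way around each regular point, with $f_1$ having flat normal bundle.
\end{theorem}

\begin{proof}
Let $W$ be as in Lemma \ref{le:rib}, and put $s=\varphi G_*Y$, $\mathcal H=Y^\perp$ and $V=G_*\mathcal H$. The vectors $K_\beta$ span $W$, the operators $E_\beta$ are symmetric, and $Q_{K_\beta}=G_*E_\beta$. So the relations \eqref{eq:principal} hold for some $\eta\in W$ if and only if $Y$ is an eigenvector of every $E_\beta$, which is our assumption on $Y$. In this case
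$$
2\la\varphi\eta,K_\beta\ra=-2\la E_\beta Y,Y\ra=|\beta+\varphi\kappa|^2-\rho^2.
$$
By Lemma \ref{le:rib}(i), this means that $\varphi\eta=-K_{-\varphi\kappa}-\frac12\rho^2G$. Therefore
\begin{equation}\label{eq:eta}
\la\varphi\eta,\varphi\eta\ra=\rho^2,\qquad\la\varphi\eta,G\ra=-1.
\end{equation}
Thus $Y$ is principal exactly when $\rho^2>0$. Then $S(W\cap\eta^\perp)$ consists of the points $[K_\beta]$ with $|\beta+\varphi\kappa|=\rho$, which gives \eqref{eq:explicit}.

For the converse we first show that $W$ is flat. By \eqref{eq:ricci} and \eqref{eq:principal}, $R^W(Y,\cdot)=0$. By \eqref{eq:compl}, the line $[F]$ is $\nabla^W$-parallel along the leaves of $D^\perp$. So it is preserved by $R^W(\pi_*X,\pi_*X')$ for $X,X'\in D^\perp$. Since $TP=\R Y\oplus\pi_*D^\perp$, every curvature operator at $p$ preserves all null lines in an open subset of $S(W_p\cap\eta^\perp)$. By Lemma \ref{le:three} it vanishes on $W_p\cap\eta^\perp$, and being skew-symmetric it vanishes on $W_p$.

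At a regular point $(p,[F])$ the map $Q_F\colon\mathcal H\to V$ is invertible. By \eqref{eq:principal}, $Q_\xi$ is invertible for a null $\xi\in W_p$ close to $F$ with $\la\xi,\eta\ra\neq0$. The parallel extension $G$ of $\xi$ then defines an immersion $f_1=[G]$ into $\R^{n+1}$ near $p$, and $G_*Y\in\R s$. Hence, after normalizing $Y$, we are in the situation of the first paragraph. Finally, by flatness and Lemma \ref{le:rib}(ii), every normal vector of $f_1$ extends to a solution of $\epsilon_\beta=0$. Differences of solutions are parallel, so the normal bundle is flat.
\end{proof}

When $q=1$ the distribution $D^\perp$ is always integrable. Theorems \ref{thm:hyp} and \ref{thm:explicit} and Corollary \ref{cor:rib} then give the following. By conformal invariance it covers all space forms.

\begin{corollary}\label{cor:codim1}
Let $f\colon M^n\to\R^{n+1}$, $n\geq4$, carry an umbilical foliation of codimension one. Then, locally on an open dense subset, $f$ is conformally ruled, or a Ribaucour partial tube over a curve, or given by \eqref{eq:explicit}. In the last case $f_1$ is a surface with flat normal bundle and orthonormal principal frame $X,Y$, and $\varphi$ solves the linear equation $\Hess\varphi(X,Y)=0$.

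Conversely, all these hypersurfaces carry such a foliation.
\end{corollary}

\begin{example}
Let $f_1=(\gamma_1(t_1),\gamma_2(t_2))$ be a product of unit-speed curves, let $\varphi=\varphi_1(t_1)+\varphi_2(t_2)$, and let $Y=\partial_1$. Assume that $\rho^2>0$ and that $\varphi$, $\gamma_1''$, $\varphi_2'$ and $Y(\rho)$ do not vanish. By \eqref{eq:eta}, $\nabla^W_Y\eta\notin\R\eta$. On each sphere $|\beta+\varphi\kappa|=\rho$,
$$
\la E_\beta\partial_2,\partial_2\ra=\varphi(\varphi_2''-\varphi_1''+\la\beta,\gamma_1''-\gamma_2''\ra)
$$
is a nonconstant affine function. So regular points are dense, by Proposition \ref{prop:caustic}. The section $v=\varphi G_*\partial_2$ of $V$ satisfies $d_Yv=-(\varphi_2'/\varphi)s$, hence $D$ is nowhere invariant.

Suppose that $D$ is spherical on an open set, in the space form defined by some vector $w'$. Then \eqref{eq:dV} gives $s\perp w'$, so $\la G,w'\ra$ does not depend on $t_1$. Thus, locally, either $f_1$ lies in a round hypersphere, or $\varphi_1$ is a linear combination of $1$, $|\gamma_1|^2$ and the coordinates of $\gamma_1$. For all other data, the foliated hypersurface is not M\"obius equivalent to any of those with totally geodesic or spherical leaves in \cite{ct}, \cite{drt} and \cite{dt3}.
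\end{example}

\subsection{Leaves of dimension two}

Assumption $(*)$ cannot be dropped from Theorem \ref{thm:hyp}. The cone $e^r(\cos u,\sin u,\cos v,\sin v)$ in $\R^4$ has metric $e^{2r}(2dr^2+du^2+dv^2)$, so the level surfaces of $r+u+v$ are umbilical. They are tangent to no principal direction. On the other hand, in each of the cases (a), (b) and (c), $D$ contains a principal direction whenever $B$ has rank at most one. Cylinders over this cone give counterexamples for all $n\geq3$.

For $n=3$, the invariant case is covered by Corollary \ref{cor:rib}, since $B=0$ implies $C=0$ by \eqref{eq:wedge}. In the analytic category, the non-invariant case is described by the next result. Its proof adapts Janet's method for isometric embeddings.

\begin{theorem}\label{thm:ck}
Let $\sigma(y,t)$ be a germ of analytic surface in $\R^4$, in orthogonal coordinates such that $\sigma_{yt}$ is not tangent to it. Then there is a germ of analytic hypersurface $f(x,y,t)$, unique up to $x\mapsto-x$, with $f(0,\cdot,\cdot)=\sigma$ and induced metric of the form $E(dx^2+dy^2)+E'dt^2$. The level surfaces of $t$ form an umbilical foliation that is not invariant.

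Conversely, every analytic hypersurface of $\R^4$ with an analytic umbilical foliation by surfaces arises in this way around each point where the foliation is not invariant.
\end{theorem}

\begin{proof}
Number the variables $x,y,t$ by $1,2,3$, denote derivatives by subscripts, and let $g_{ij}=\la f_i,f_j\ra$. Every map $f$ satisfies
\begin{equation}\label{eq:janet}
g_{ij,11}+g_{11,ij}-g_{1i,1j}-g_{1j,1i}=2\la f_{1i},f_{1j}\ra-2\la f_{11},f_{ij}\ra.
\end{equation}
Let $\xi$ be a unit normal of $\sigma$ orthogonal to $\sigma_{23}$; it is unique up to sign. Consider the following system for $(f,E)$:
\begin{gather*}
2\la f_{11},f_1\ra=E_1,\qquad2\la f_{11},f_2\ra=-E_2,\qquad2\la f_{11},f_3\ra=-E_3,\\
2\la f_{11},f_{23}\ra=2\la f_{12},f_{13}\ra-E_{23},\qquad E_{11}+E_{22}=2|f_{12}|^2-2\la f_{11},f_{22}\ra.
\end{gather*}
At $x=0$ prescribe $f=\sigma$, $f_1=|\sigma_2|\xi$, $E=|\sigma_2|^2$ and $E_1=2\la f_{12},f_2\ra$. Any hypersurface as in the statement solves this problem for one of the two signs of $\xi$. Since $f_1,f_2,f_3,f_{23}$ are independent at $x=0$, the system can be solved for $f_{11}$ and $E_{11}$. The Cauchy--Kowalevski theorem gives a unique analytic solution.

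The first three equations give, in turn, $g_{11}=E$ and $g_{12}=g_{13}=0$. By \eqref{eq:janet}, the last two then give $g_{23,11}=0$ and $(g_{22}-E)_{11}=0$. At $x=0$, the functions $g_{23}$ and $g_{22}-E$ vanish together with their first $x$-derivatives; note that $g_{23,1}=-2\la f_1,\sigma_{23}\ra$ there. So they vanish identically. For a metric of this form the level surfaces of $t$ are umbilical. The foliation is not invariant, because $f_{23}$ is not tangent to $f$.

Conversely, take isothermal coordinates $(x,y)$ on one leaf and extend them to be constant along the orthogonal trajectories. By umbilicity they are isothermal on every leaf. After a rotation of $(x,y)$ we have $\la A\partial_y,\partial_t\ra\neq0$ at the given point, and we take $\sigma=f(0,\cdot,\cdot)$.
\end{proof}

\section{Hypersurfaces of space forms carrying a spherical foliation}

For spherical foliations that are not totally geodesic, Theorem \ref{thm:hyp} can be made more precise. We use the standard fact that, where $A$ has constant rank, $\ker A$ is a totally geodesic distribution whose leaves are totally geodesic in $\Q_c^{n+1}$.

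\subsection{The local case}

\begin{theorem}\label{thm:sph}
Let $f\colon M^n\to\Q_c^{n+1}$ carry a spherical distribution $D$ of rank $k\geq2$ with $Z$ nowhere zero. Then each point of an open dense subset has a neighborhood on which one of the following holds:
\begin{enumerate}[(a)]
\item $D$ is invariant, and $f$ is a M\"obius partial tube.
\item Each leaf is locally an umbilical hypersurface of a totally geodesic submanifold of $M^n$ of constant curvature $c$. Moreover, $\dim\ker A$ is at least $2$ and at least $\min\{k,2k-n+2\}$.
\item $2k<n$, and $A$ maps $D$ injectively into $D^\perp$. Thus the leaves are asymptotic and are mapped into round $k$-spheres.
\end{enumerate}
Conversely, any foliation with leaves as in (a), (b) or (c) is spherical.
\end{theorem}

\begin{proof}
The converse follows from Proposition \ref{prop:mpt} and from the fact that umbilical submanifolds of dimension at least two in constant curvature have parallel mean curvature vector.

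For the direct statement we may assume that $A$, $A_D$ and $B$ have constant rank, and that $B\neq0$. Then $\lambda=0$ in Lemma \ref{le:alg}. So $\Delta=\ker B$ lies in $\ker A$, and either $A_D=0$ or $\dim\Delta=k-1$. If $A_D=0$, the leaves are umbilical in $\Q_c^{n+1}$ with mean curvature vector $f_*Z$. This vector is parallel, so $B(D)\perp Z$, and therefore $\dim\Delta\geq2k-n+1$. In particular, (c) holds if $\Delta=0$.

Assume now that $\Delta\neq0$, and let $T$ be a unit section of $\Delta$. Then $\zeta=\nabla_TT$ lies in $\ker A$, and $\zeta_{D^\perp}=Z\neq0$. Hence $\dim\ker A\geq\dim\Delta+1$, which gives the bounds in (b). Let $x$ range over a small piece of a leaf of $D$. For small $r$, the points $\exp_x(r\zeta)$ form a submanifold $\Sigma^{k+1}$ of $M$. Its position vector $\tilde F(x,r)$ lies in $\Lambda_x=\operatorname{span}\{F(x),F_*\zeta(x),w\}$, and the unit normal of $f$ there is $N(x)$.

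Along the leaf put $V_0=F_*(D\oplus\R Z)^\perp$ and $U_0=V_0\oplus\R N$. Since $D$ is spherical, $(D\oplus\R Z)^\perp$ is parallel along $D$. Hence, for $S\in D$,
$$
d_SV_0\subset U_0\qquad\text{and}\qquad d_SN=-F_*AS.
$$
As $A\zeta=0$, both $U_0$ and $d_SU_0$ are orthogonal to $\Lambda$. It follows that $U_0(x)$ is orthogonal to $w$, to $\tilde F(x,r)$ and to all first derivatives of $\tilde F$ at $(x,r)$. By dimension, $U_0(x)$ is the normal space of $\Sigma$ in $\Q_c^{n+1}$, and $V_0(x)$ is its normal space in $M$.

The inclusion $d_SV_0\subset U_0$ now shows that $\Sigma$ is totally geodesic in $M$. The shape operator of $\Sigma$ with respect to $N$ has rank at most one, because $F_*A(D)$ is either a line or contained in $V_0$. By the Gauss equation, $\Sigma$ has constant curvature $c$.
\end{proof}

Since invariance is a closed condition, we obtain the following.

\begin{corollary}\label{cor:inv}
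Let $f\colon M^n\to\Q_c^{n+1}$ carry a spherical distribution $D$ of rank $k\geq\max\{2,n/2\}$ that is not totally geodesic on any open subset. Assume that $\dim\ker A<\min\{k,2k-n+2\}$ on a dense subset, as is the case if at most one principal curvature vanishes. Then $D$ is invariant, and $f$ is a M\"obius partial tube around every point.
\end{corollary}

\begin{examples}
(1) The bound on $\dim\ker A$ is sharp. For $k=n-1$, use the cylinder mentioned in the introduction. For $n/2\leq k\leq n-2$, put $j=n-k-1$ and take the graph of $x_1y_1+\dots+x_jy_j$ over $\R^j\times(\R^{k+1}\setminus\{0\})$. Here $\dim\ker A=2k-n+2$. The round spheres on which $x$ and $|y|$ are constant lie in the rulings, and form a spherical foliation that is not invariant. In these examples $D\cap\ker A\neq0$, which is the possibility overlooked in the proof of \cite[Corollary 17]{ct}.\vspace{1ex}

\noindent(2) The bound $k\geq n/2$ is sharp: case (c) occurs for $n=2k+1$ with $A$ invertible. Let $\gamma$ parametrize a branch of the hyperbola $\operatorname{Re}\gamma^2=1$ in $\mathbb C$, with $\gamma'=i\bar\gamma/|\gamma|$. Put $r=|\gamma|^3$, so that $(\arg\gamma)'=-(\arg\gamma')'=1/r$, and restrict to an interval $I$ where $r'\neq0$. The map
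$$
g\colon I\times\Sf^k\to\mathbb C^{k+1},\qquad g(t,x)=\gamma(t)x,
$$
is a Lagrangian immersion, one of Chen's complex extensors \cite{ch}. Let $e=\partial_t$. For a unit normal vector $u=ig_*(y_0e+y)$, with $y\perp e$, differentiation gives
$$
rA_ue=-y_0e+y,\qquad rA_uX'=y_0X'+\la X',y\ra e\quad\text{for }X'\perp e.
$$
If $y_0\neq1$, then $1$ is a simple eigenvalue of $rA_u$, with unit eigenvector $X$ proportional to $e+y/(1-y_0)$.

Define $f=g+ru$ on the subset $y_0\neq1$ of the unit normal bundle. The horizontal lift $\tilde X'$ of any tangent vector $X'$ satisfies $f_*\tilde X'=g_*(I-rA_u)X'+X'(r)u$. In particular $f_*\tilde X=X(r)u\neq0$. So $f$ is a hypersurface of $\R^{2k+2}$ with $N=g_*X$. The fibers are asymptotic and are open subsets of round spheres. Hence they form a spherical foliation, with $f_*Z=-u/r$.

Along a fiber $N$ is an immersion, because $y/(1-y_0)$ is the stereographic projection. Thus $A$ maps $D$ isomorphically onto $D^\perp\cap Z^\perp$. Also $\la d_{\tilde X}N,u\ra=\la A_uX,X\ra\neq0$, so $\la AZ,Z\ra\neq0$. A vector of $\ker A$ is orthogonal to $A(D)$, so it has the form $T+aZ$ with $T\in D$. Pairing its image with $Z$ gives $a=0$, and then $T=0$.
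\end{examples}

\subsection{The compact case}

For spherical foliations of codimension one, compactness removes all exceptions. No assumption is made below on $Z$ or on flat points.

\begin{theorem}\label{thm:global}
Let $f\colon M^n\to\R^{n+1}$, $n\geq3$, be a compact hypersurface with a spherical distribution $D$ of rank $n-1$. Then $D$ is invariant.

Consequently, $M^n$ is the mapping torus of a diffeomorphism $\tau$ of a leaf $M_0$, and $f$ lifts to a M\"obius partial tube $[\Psi_tF_0(y)]$ on $M_0\times\R$. Here $\Psi$ is a parallel frame of a periodic family of hyperspheres, whose monodromy $\Theta$ satisfies $\Theta\circ f_0=f_0\circ\tau$. Around every point, $f$ is a Ribaucour partial tube over a curve.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:compact} and Corollary \ref{cor:rib}, it suffices to prove invariance. Passing to a finite cover, we may choose $N$ and a unit section $X$ of $D^\perp$ globally. Write $Z=zX$. Then $T(z)=0$ and $\nabla_TX=-zT$ for $T\in D$. Suppose that $\Omega=\{B\neq0\}$ is nonempty. By Lemma \ref{le:alg}, on $\Omega$ the distribution $\Delta=\ker B$ has rank $n-2\geq1$ and lies in $\ker A$.\vspace{1ex}

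\noindent\emph{Step 1: the compact leaves of $\Delta$ are dense in $\Omega$, and $A$ has rank one on $\Omega$.}
By Lemma \ref{le:V}, the differential of $\hat X\colon M\to\Lo^{n+3}$ has kernel $\ker B$. So it has rank two on $\Omega$ and rank one elsewhere. Given a nonempty open set $\Omega'\subset\Omega$, choose a linear map $L\colon\Lo^{n+3}\to\R^2$ such that $L\circ\hat X$ has rank two at some point of $\Omega'$. By Sard's theorem, $L\circ\hat X$ has a regular value that is attained in $\Omega'$. Its preimage is a compact submanifold contained in $\Omega$, whose components are leaves of $\Delta$.

Since $N$ is constant along the leaves of $\Delta$, so is the rank of $A$. If this rank were two somewhere in $\Omega$, some compact leaf would lie in the open set where $\ker A=\Delta$. That leaf would be totally geodesic in $\R^{n+1}$, which is impossible.\vspace{1ex}

\noindent\emph{Step 2: two inequalities on $\Omega$.}
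On any open set where $A$ has rank one, write locally $A=\mu\la\cdot,e\ra e$ with $|e|=1$, and put $\kappa=\nabla_ee$. The Codazzi equation and flatness give
\begin{equation}\label{eq:flat}
\nabla_Se=0,\qquad S(\mu)=\la S,\kappa\ra\mu,\qquad\nabla_S\kappa=\la S,\kappa\ra\kappa\qquad\text{for }S\perp e.
\end{equation}
Hence, along each leaf of $\ker A$, we have $1/\mu=\ell\circ f$ for an affine function $\ell$ on $\R^{n+1}$ with gradient $-f_*\kappa/\mu$.

On $\Omega$ we have $\Delta=D\cap e^\perp$, and $X'=X-\la X,e\ra e$ is nonzero. The normal space in $\R^{n+1}$ of a leaf $K$ of $\Delta$ is spanned by $N$, $f_*e$ and $f_*X'$. The first two are constant along $K$, and $d_Tf_*X'=-zf_*T$ for $T\in\Delta$. If $K$ is compact, it follows that $z\neq0$ and that $f(K)$ is an entire sphere, with center $f+f_*X'/z$ and radius $|X'|/|z|$.

Let $\delta$ be the diameter of $f(M)$ and $a=\max\|A\|$. On $f(K)$ the function $\ell$ has constant sign and $|\ell|\geq1/a$. The same bound then holds at the center, where $\ell$ has the value $(1-\la\kappa,X\ra/z)/\mu$. Thus
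\begin{equation}\label{eq:ineq}
|X'|\leq\delta|z|\qquad\text{and}\qquad|z\mu|\leq a\,|z-\la\kappa,X\ra|.
\end{equation}
By Step 1, these inequalities hold throughout $\Omega$. In particular, $z\neq0$ on $\Omega$.\vspace{1ex}

\noindent\emph{Step 3: a contradiction.}
Let $O$ be the interior of $\overline\Omega$. The rank of $A$ is at most one on $\overline\Omega$. Let $\gamma$ be a unit-speed geodesic with $\gamma(0)\in\Omega$ and $\gamma'(0)\in\ker A$. Let $[0,t_1)$ be the maximal interval on which it stays in $O\cap\{A\neq0\}$. On this interval $\gamma'\in\ker A$ and $f\circ\gamma$ is a straight line, so $t_1<\infty$. Since $1/\mu$ is affine along $\gamma$, we have $A\neq0$ at $x_1=\gamma(t_1)$. Hence $x_1\in\overline\Omega\setminus O$.

Near $x_1$, extend $\mu$ and $e$ smoothly as a simple eigenvalue of $A$ and a unit eigenvector, and define $\kappa$ and $X'$ as before. By continuity, \eqref{eq:ineq} and the first equation in \eqref{eq:flat} hold at $x_1$. On the other hand, $x_1$ is a limit of points of the open set $M\setminus\overline\Omega$. There $X$ is an eigenvector of $A$, so locally either $\la e,X\ra=0$ or $e=\pm X$. One of these identities therefore holds at $x_1$ together with its first derivatives.

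In the first case, at $x_1$ we have $e\in D$ and $0=e\la e,X\ra=\la\kappa,X\ra-z$. Then \eqref{eq:ineq} gives $z=0$ and hence $X'=0$. But $X'=X$ at $x_1$, a contradiction.

In the second case, $-zT=\nabla_TX=\pm\nabla_Te=0$ for $T\in D(x_1)$, so $z(x_1)=0$. The leaf of $D$ through $x_1$ is then totally geodesic, and it is complete because $M$ is compact. Since $\gamma'(t_1)\in\ker A(x_1)=D(x_1)$, this leaf contains $\gamma$. Hence $z(\gamma(0))=0$, contradicting Step 2.
\end{proof}

\begin{remark}
Theorem \ref{thm:global} fails for foliations of any codimension $q\geq2$. Let $\Sigma\subset\R^q$ be the product of a circular arc with $(0,1)^{q-2}$, and let $L$ be a compact hypersurface of $\R^q\times(0,\infty)$ containing $\Sigma\times(1,2)$. The rotation hypersurface
$$
M=\{(x,y)\in\R^q\times\R^{k+1}:(x,|y|)\in L\}
$$
has a spherical foliation by the orbits of $SO(k+1)$. Its open subset $\Sigma\times\{1<|y|<2\}$ is isometric to an open subset of $\R^n$, in which the orbits are round spheres. Rotate each of them about its center, in the plane spanned by the direction of the arc and the first $y$-axis. Let the angle be a nonzero, compactly supported and $C^1$-small function of $(x,|y|)$. The result is a spherical foliation of $M$ that is not invariant.
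\end{remark}

\end{document}
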